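\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{prb}[thm]{Problem}
\numberwithin{equation}{section}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\utyp}{\mathbf{1}}
\newcommand{\atyp}{\mathbf{2}}
\newcommand{\imp}{$\Rightarrow$}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Growth Rates of Solvable Algebras]{Growth Rates of Finite Solvable Algebras:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kearnes, Kiss and Szendrei that
relates the structure of a finite solvable algebra to the number of
generators of its powers. The proof also shows that a finite solvable
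algebra with a pointed cube polynomial is a spread of its type~$\atyp$
minimal sets.
\end{abstract}

\maketitle

\section{Introduction}

For a finite algebra $\m A$, let $d_{\m A}(n)$ be the number of elements
needed to generate $\m A^n$. This function is called the \emph{growth rate}
of~$\m A$. Kearnes, Kiss and Szendrei \cite{kks} studied it for solvable
algebras by comparing six conditions, whose terminology is recalled in
Section~\ref{prelim}.
\begin{enumerate}
\item[(i)] Some polynomial of $\m A$ is a Maltsev operation.
\item[(ii)] Some polynomial of $\m A$ is a pointed cube operation.
\item[(iii)] The set $A$ is a spread of type $\atyp$ minimal sets of $\m A$.
\item[(iv)] $d_{\m A}(n)\in O(n)$.
\item[(v)] $d_{\m A}(n)\notin 2^{\Omega(n)}$.
\item[(vi)] All strongly abelian quotients of finite powers of $\m A$ are trivial.
\end{enumerate}
We prove their main result, \cite[Theorem~1.1]{kks}, in the following form.

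\begin{thm}\label{main}
The following hold for every finite algebra $\m A$.
\begin{enumerate}
\item For solvable $\m A$ we have
{\rm (i)\imp(ii)\imp(iii)\imp(iv)\imp(v)\imp(vi)}.
\item For left nilpotent $\m A$ we also have {\rm (ii)\imp(i)} and
{\rm (vi)\imp(iii)}. The equivalent conditions {\rm (iii)--(vi)} do not imply
the equivalent conditions {\rm (i)--(ii)}, even for abelian algebras.
\item The six conditions are equivalent when $\m A$ is a subdirect product of
simple abelian algebras.
\item They are also equivalent when the variety generated by $\m A$ is abelian.
\end{enumerate}
\end{thm}

Item (1) is stronger than its counterpart in \cite{kks}, where (i)\imp(iii)
and (ii)\imp(iv) have separate proofs and (ii)\imp(iii) is posed as
Problem~9.1.

The proof in \cite{kks} depends on four substantial earlier results: the
coordinatization of multitraces \cite[Section~3]{kkv}, a criterion for a
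nilpotent algebra to have a Maltsev polynomial \cite[Theorem~6.8]{kkv},
Kearnes's theorem on maximal subalgebras \cite{ham}, and the theorem of Kiss
and Valeriote that locally finite abelian varieties are Hamiltonian \cite{kv}.
We need only the left nilpotent case of the third, and we prove it in a few
lines. The results that we quote are Maltsev's description of generated
congruences and three textbook facts from \cite{hm}, all stated in
Section~\ref{prelim}.

For (1) we show that a suitable maximal spread contains every spread that it
meets. The tool is absorption. Playing connectivity against absorption is an
idea of Barto and Kozik \cite{bk}, and the lack of absorption in solvable
algebras is due to Barto, Kozik and Stanovsk\'y \cite{bks}. Both implications
in (2) come from one lemma about subalgebras of powers, applied to $\m A^A$
and to the algebra of unary polynomials. For (3) and (4) we keep the group
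operation constructed in \cite[Section~7]{kks}, and give direct arguments that
$x-y+z$ is a polynomial. Other borrowed ideas are credited where they are used.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
Bars denote tuples. For congruences $\alpha,\beta,\delta$, the \emph{term
condition} $\m C(\alpha,\beta;\delta)$ says that
\[
f(\bar a,\bar u)\equiv_\delta f(\bar a,\bar v)\quad\Longrightarrow\quad
f(\bar b,\bar u)\equiv_\delta f(\bar b,\bar v)
\]
whenever $f$ is a polynomial, $\bar a\equiv_\alpha\bar b$ and
$\bar u\equiv_\beta\bar v$. A congruence $\alpha$ is \emph{abelian} if
$\m C(\alpha,\alpha;0)$, and an algebra is abelian if $\m C(1,1;0)$. An
algebra is \emph{solvable} if it has congruences
$1=\gamma_0\ge\dots\ge\gamma_r=0$ with
$\m C(\gamma_i,\gamma_i;\gamma_{i+1})$ for all $i<r$, and \emph{left
nilpotent} if they can be chosen with $\m C(1,\gamma_i;\gamma_{i+1})$. These
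three properties of algebras pass to subalgebras and finite products.
An algebra is \emph{strongly abelian} if its polynomials satisfy
\begin{equation}\label{sa}
f(a,\bar u)=f(b,\bar v)\quad\Longrightarrow\quad
f(a,\bar w)=f(b,\bar w)\ \text{ for all }\bar w.
\end{equation}
A congruence quotient $\lb\alpha,\beta\rb$ is strongly abelian if (\ref{sa})
holds modulo $\alpha$ for $a\equiv_\beta b$ and
$\bar u\equiv_\beta\bar v\equiv_\beta\bar w$.

Let $F$ be a polynomial, and let $I_1,\dots,I_k$ be sets of argument positions
of $F$ with empty intersection. We write $F_j(x;\bar c)$ for the value of $F$
with $x$ in every position of $I_j$ and the tuple $\bar c$ in the remaining
positions. For sets $Y$ and $S$, let $F_j(Y;S)$ be the set of values of $F$
when the arguments in $I_j$ range independently over $Y$ and the others range
over $S$. We call $F$ a \emph{pointed cube polynomial} if, for some such sets
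$I_j$ and some tuples $\bar c_j$ of constants,
\begin{equation}\label{cube}
F_j(x;\bar c_j)=x\qquad\text{for all $x$ and all $j$.}
\end{equation}
(The definition in \cite{kks} permits variables other than $x$ in $\bar c_j$,
but these can be replaced by constants.) A \emph{Maltsev} polynomial, that is,
one satisfying $m(x,y,y)=x=m(y,y,x)$, is an example.

A \emph{spread} will always mean a set $t(U_1,\dots,U_k)$, where $t$ is a
polynomial and the $U_i$ are type $\atyp$ minimal sets, with repetitions
allowed. The case $k=0$ gives the singletons.

Naming all elements of $\m A$ by constant symbols changes $d_{\m A}$ by at
most $|A|$, and affects none of the hypotheses or conditions in
Theorem~\ref{main}. So, except in the examples, \emph{we assume that all
elements of $\m A$ are named}. Then polynomials of $\m A$ are terms, and
subalgebras of powers of $\m A$ contain the constant tuples. We use freely
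that $f^{n!}$ is idempotent for each self-map $f$ of an $n$-element set. In
particular, the inverse of a polynomial permutation of a finite algebra is a
polynomial.

\subsection{Quoted facts}
By Maltsev's lemma, two elements are related by the congruence generated by a
set $R$ of pairs exactly when they are joined by a chain of sets
$\{f(u),f(v)\}$, with $(u,v)\in R$ and $f$ a unary polynomial. Hence:
\begin{enumerate}
\item[(M)] A nonempty set $M$ is a congruence class if every unary polynomial
that maps one element of $M$ into $M$ maps all of $M$ into $M$.
\end{enumerate}

For congruences $\alpha\prec\beta$ of a finite algebra $\m A$, the
\emph{$\lb\alpha,\beta\rb$-minimal sets} are the minimal ones among the sets
$f(A)$, where $f$ is a unary polynomial with $f(\beta)\not\subseteq\alpha$. A
\emph{neighborhood} is a set $e(A)$, where $e=e^2$ is a unary polynomial. We
call a neighborhood \emph{minimal} if it is minimal among those with more than
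one element, and \emph{Maltsev} if some polynomial restricts to a Maltsev
operation on it. The following hold in every finite solvable algebra.
\begin{enumerate}
\item[(T1)] Each prime quotient is abelian. Its type is $\utyp$ if it is
strongly abelian, and $\atyp$ otherwise. In particular, minimal congruences
and simple homomorphic images are abelian, and all homomorphic images are
solvable \cite[Theorems~5.7 and~7.2]{hm}.
\item[(T2)] An $\lb\alpha,\beta\rb$-minimal set $U$ is a neighborhood with
$\beta|_U\not\subseteq\alpha$. If $f$ is a unary polynomial with
$f(\beta|_U)\not\subseteq\alpha$, then $f(U)$ is also
$\lb\alpha,\beta\rb$-minimal \cite[Theorems~2.8 and~2.11]{hm}.
\item[(T3)] A type $\atyp$ minimal set is a minimal neighborhood and is Maltsev
\cite[Lemma~4.27(4) and Theorem~4.31]{hm}.
\end{enumerate}

\begin{lm}\label{conv}
In a finite solvable algebra, a minimal neighborhood $U$ that is Maltsev is a
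type $\atyp$ minimal set.
\end{lm}

\begin{proof}
Choose $a\ne b$ in $U$ and $\alpha\prec\beta$ with
$(a,b)\in\beta\setminus\alpha$. By definition $U$ contains an
$\lb\alpha,\beta\rb$-minimal set, and by (T2) that set is $U$. Let $m$ be
Maltsev on $U$. If the type were $\utyp$, then $m(a,a,b)=m(b,a,a)$ would give
$a=m(a,a,a)\equiv_\alpha m(b,a,a)=b$.
\end{proof}

\subsection{The easy implications}
The following facts are known from \cite{kks1,kks}.

\begin{lm}\label{easy}
Let $\m A$ be finite and solvable. Then {\rm (i)\imp(ii)} and
{\rm (iii)\imp(iv)\imp(v)\imp(vi)}. If {\rm (ii)} holds, then every strongly
abelian algebra in the variety generated by $\m A$ is trivial.
\end{lm}

\begin{proof}
The implications (i)\imp(ii) and (iv)\imp(v) are clear. Suppose that
$A=t(U_1,\dots,U_k)$ is a spread. Choose $0_i\in U_i$ and a polynomial $m_i$
that is Maltsev on $U_i$. Under $m_i(x,0_i,y)$, the set $U_i^n$ is generated by
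its tuples with at most one entry different from $0_i$. Since
$A^n=t(U_1^n,\dots,U_k^n)$, we get $d_{\m A}(n)\le k|A|n$. Thus (iii)\imp(iv).

Now let $f$ be a term operation of a strongly abelian algebra $\m E$. Write
$a\sim_i b$ if changing the $i$th argument from $a$ to $b$ never changes the
value of $f$. This is an equivalence relation, and by (\ref{sa}),
\begin{equation}\label{ker}
f(\bar a)=f(\bar b)\quad\Longrightarrow\quad a_i\sim_i b_i\ \text{ for all }i.
\end{equation}
So if $f$ depends on $\ell$ variables, then $2^\ell\le|E|$. For finite $\m E$
it follows that the size of a $d$-generated subalgebra of a power of $\m E$ is
bounded by a fixed polynomial in~$d$. If $\m E$ is a nontrivial quotient of
$\m A^s$, then $d_{\m A}(sn)\ge d_{\m E}(n)\in 2^{\Omega(n)}$. Since
$d_{\m A}$ is nondecreasing, this proves (v)\imp(vi).

Finally, suppose that $\m E$ satisfies (\ref{cube}). Each $i\in I_1$ lies
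outside some $I_j$. Applying (\ref{ker}) to $F_1(x;\bar c_1)=F_j(x;\bar c_j)$,
we see that all $x\in E$ are $\sim_i$-related to one constant. So $F$ depends
on no position in $I_1$, and $F_1(x;\bar c_1)=x$ forces $|E|=1$.
\end{proof}

\section{Solvable algebras}

\begin{thm}\label{solv}
If a finite solvable algebra $\m A$ has a pointed cube polynomial, then $A$ is
a spread.
\end{thm}

(This is the implication (ii)\imp(iii) of Theorem~\ref{main}(1).)

Throughout this section $\m A$ is finite and solvable. The first lemma is an
observation from the proof of \cite[Theorem~4.1]{kks}. The second, together
with its proof, is essentially from \cite{bks}.

\begin{lm}\label{move}
Let $\alpha$ be an abelian congruence, $t$ a polynomial and
$\bar c\equiv_\alpha\bar d$. If $t(x,\bar c)$ is a permutation of $A$, then so
is $t(x,\bar d)$.
\end{lm}

\begin{proof}
Suppose $t(a,\bar d)=t(b,\bar d)$. Then
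$t(a,\bar c)\equiv_\alpha t(b,\bar c)$, and the inverse permutation gives
$a\equiv_\alpha b$. Now the term condition gives $t(a,\bar c)=t(b,\bar c)$, so
$a=b$.
\end{proof}

For $Y\subseteq S\subseteq A$, call a tuple of elements of $S$ \emph{almost in
$Y$} if at most one of its entries lies outside $Y$. Say that $Y$
\emph{absorbs} $S$ if some polynomial $p$ satisfying $p(x,\dots,x)=x$ maps
all such tuples into $Y$.

\begin{lm}\label{absorb}
Let $\alpha$ be an abelian congruence. If $Y$ absorbs $S$ and
$Y/\alpha=S/\alpha$, then $Y=S$.
\end{lm}

\begin{proof}
A polynomial witnessing absorption preserves each $\alpha$-class. So we may
assume that $S$ lies in one class, and fix $a\in Y$. Take a witness $p$ of
least arity. If $p$ is unary, we are done. Otherwise write it as
$p(\bar x,y)$. Its iterates in the variable $y$ are also witnesses, so we may
assume that $p(\bar x,p(\bar x,y))=p(\bar x,y)$.

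For $s\in S$ put $s'=p(a,\dots,a,s)\in Y$. Then
$p(a,\dots,a,s)=p(a,\dots,a,s')$. By the term condition,
$p(\bar x,s)=p(\bar x,s')\in Y$ whenever $\bar x$ is almost in $Y$. Hence
$p(\bar x,x_1)$ is a witness of smaller arity, a contradiction.
\end{proof}

\begin{lm}\label{key}
Let $F$ be a polynomial, let $I_1,\dots,I_k$ be sets of positions with empty
intersection, and let $\emptyset\ne Y\subseteq S\subseteq A$. Suppose that for
each $j$ there is a tuple $\bar s_j$ from $S$ such that
$\pi_j(x)=F_j(x;\bar s_j)$ is a permutation of $A$ and
$F_j(Y;S)\subseteq\pi_j(Y)$. Then $Y=S$.
\end{lm}

\begin{proof}
We use induction on $|A|$, the case $|A|=1$ being trivial. Let $\alpha$ be a
minimal congruence. The hypotheses pass to $\m A/\alpha$, so
$Y/\alpha=S/\alpha$. Choose tuples $\bar y_j\equiv_\alpha\bar s_j$ from $Y$.
By Lemma~\ref{move}, each $\sigma_j(x)=F_j(x;\bar y_j)$ is a permutation. The
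two ends of the chain
\[
\sigma_j(Y)\subseteq F(Y,\dots,Y)\subseteq F_j(Y;S)\subseteq\pi_j(Y)
\]
have the same size. Therefore $F_j(Y;S)=F(Y,\dots,Y)=\sigma_1(Y)$ for all $j$.
Every position lies outside some $I_j$, so $\sigma_1^{-1}F$ maps every tuple
that is almost in $Y$ into $Y$. Substituting $\bar y_1$ in the positions
outside $I_1$ turns $\sigma_1^{-1}F$ into a witness that $Y$ absorbs $S$. Now
apply Lemma~\ref{absorb}.
\end{proof}

Call a family $\mathcal S$ of nonempty subsets of $A$ \emph{closed} if it
contains the singletons and $p(S_1,\dots,S_n)\in\mathcal S$ for all polynomials
$p$ and all $S_i\in\mathcal S$. The transitive closure of
$\bigcup_{S\in\mathcal S}S^2$ is then a congruence. We call $\mathcal S$
\emph{connected} if this congruence is~$1$.

\begin{proof}[Proof of Theorem~\ref{solv}]
The spreads form a closed family. If it were not connected, then for some
maximal congruence $\mu$ every spread would lie in a $\mu$-class. But
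$\lb\mu,1\rb$ has type $\atyp$ by Lemma~\ref{easy} and (T1), so its minimal
sets are spreads, and by (T2) they lie in no $\mu$-class. It therefore suffices
to prove that \emph{every closed connected family $\mathcal S$ has $A$ as a
member}.

Again we use induction on $|A|$, and let $\alpha$ be a minimal congruence. The
image of $\mathcal S$ in $\m A/\alpha$ is closed and connected, so some
$S\in\mathcal S$ meets every $\alpha$-class. Enlarge $S$ to a maximal member of
$\mathcal S$. Replace the tuples $\bar c_j$ in (\ref{cube}) by
$\alpha$-related tuples $\bar s_j$ from~$S$. By Lemma~\ref{move}, each
$\pi_j(x)=F_j(x;\bar s_j)$ is a polynomial permutation, and so it permutes the
maximal members of $\mathcal S$.

Let $S'$ be any maximal member. The set $F_j(S';S)\in\mathcal S$ contains
$\pi_j(S')$, hence equals it. This applies to $S$ itself too, so for
$Y=S\cap S'$ we have
\[
F_j(Y;S)\subseteq F_j(S;S)\cap F_j(S';S)=\pi_j(S)\cap\pi_j(S')=\pi_j(Y).
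\]
If $Y\ne\emptyset$, then Lemma~\ref{key} gives $Y=S$, whence $S'=S$. Thus $S$
contains every member of $\mathcal S$ that it meets. By connectivity, $S=A$.
\end{proof}

\section{Left nilpotent algebras}

\begin{thm}\label{nil}
Every finite left nilpotent algebra satisfies {\rm (vi)\imp(iii)} and
{\rm (ii)\imp(i)}.
\end{thm}

Unary polynomials are \emph{twins} if they have the form $t(x,\bar c)$ and
$t(x,\bar d)$ for a single polynomial $t$. Twins are a standard tool in the
study of nilpotence (see \cite{sym,kkv}), and we claim no novelty for the next
observation.

\begin{lm}\label{twin}
If $g$ and $h$ are twins in a finite left nilpotent algebra $\m D$ and $g^2=g$,
then $gh$ permutes $g(D)$.
\end{lm}

\begin{proof}
Let $a\ne b$ lie in $g(D)$. In a series witnessing left nilpotence, choose $i$
with $(a,b)\in\gamma_i\setminus\gamma_{i+1}$. The polynomial $gh$ is a twin of
$gg=g$. If $gh(a)=gh(b)$, then $\m C(1,\gamma_i;\gamma_{i+1})$ gives
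$a=g(a)\equiv_{\gamma_{i+1}}g(b)=b$, which is false.
\end{proof}

Kearnes \cite{ham} proved the following under a weaker nilpotence hypothesis.

\begin{lm}\label{ham}
A nonempty maximal subuniverse $M$ of a finite left nilpotent algebra $\m D$ is
a class of a maximal congruence.
\end{lm}

\begin{proof}
Suppose that $M$ is not a congruence class. By (M) there are $u,u'\in M$ and a
unary polynomial $f$ with $f(u)\in M$ and $v=f(u')\notin M$. Since
$M\cup\{v\}$ generates $\m D$, we can write $f(x)=t(x,v)$ for a polynomial $t$
whose parameters lie in $M$. The twins $g(y)=t(u',y)$ and $h(y)=t(u,y)$
preserve $M$, and satisfy $g(v)=v$ and $h(v)\in M$. All this remains true when
$g$ and $h$ are raised to the same power, so we may assume that $g^2=g$. Then
$gh$ permutes $g(D)$. Yet it maps $(g(D)\cap M)\cup\{v\}$ into the smaller set
$g(D)\cap M$, which is impossible.

So $M$ is a class of a proper congruence. Extend this to a maximal congruence.
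The class containing $M$ is a proper subuniverse, so it is still $M$.
\end{proof}

The proof of \cite[Theorem~6.3]{kks} applies this property to $\m A^{|A|}$. We
apply it to every subalgebra of a power, using twins to transfer minimal sets
to $\m A$.

\begin{lm}\label{gen}
Let $\m A$ be finite and left nilpotent, and let $\m D\le\m A^n$ have no
nontrivial strongly abelian quotient. Then $\m D$ is generated by the sets
$D\cap U^n$, where $U$ ranges over the type $\atyp$ minimal sets of $\m A$.
\end{lm}

\begin{proof}
Otherwise, by Lemma~\ref{ham}, all these sets lie in one class of a maximal
congruence $\mu$ of $\m D$. The quotient $\lb\mu,1\rb$ has type $\atyp$. Let
$V=g(D)$ be one of its minimal sets, where $g(x)=t(x,\bar d)$ is idempotent and
$t$ is a term. Fix a tuple $\bar a$ of constants and put $e(x)=t(x,\bar a)$.
Iterating $t$ in its first variable does not change $g$, so we may assume that
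$e$ is idempotent on $A$. Put
\[
U=e(A)\qquad\text{and}\qquad W=e(D)=D\cap U^n.
\]
On $\m D$ the polynomials $e$ and $g$ are idempotent twins. By
Lemma~\ref{twin}, $e(V)=W$ and $g(W)=V$. Hence $W$ lies in no $\mu$-class, and
by (T2) it is $\lb\mu,1\rb$-minimal. By (T3) it is a minimal neighborhood of
$\m D$ and is Maltsev.

The set $W$ contains the constant tuples from $U$. Projecting onto a coordinate
therefore shows that $U$ is Maltsev. Also $U$ is a minimal neighborhood:
$|U|>1$, and a smaller neighborhood $e'(A)$ with more than one element would
give such a neighborhood $e'(D)\subsetneq W$. By Lemma~\ref{conv}, $U$ is a
type $\atyp$ minimal set. But then $W$ lies in a $\mu$-class by the choice
of~$\mu$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nil}]
If (vi) holds, apply Lemma~\ref{gen} to $\m D=\m A^A$. Expressing the identity
function in terms of the generators, we obtain
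\begin{equation}\label{cover}
x=t\big(f_1(x),\dots,f_k(x)\big)\qquad(x\in A),
\end{equation}
where $t$ is a polynomial and each function $f_i$ maps $A$ into a type $\atyp$
minimal set $U_i$. Hence $A=t(U_1,\dots,U_k)$.

If (ii) holds, then by Lemma~\ref{easy} we may take for $\m D$ the subalgebra
of $\m A^A$ consisting of the unary polynomials. Now the $f_i$ in (\ref{cover})
are polynomials. If $m_i$ is Maltsev on $U_i$, then
\[
t\big(\dots,m_i(f_i(x),f_i(y),f_i(z)),\dots\big)
\]
is a Maltsev polynomial of $\m A$.
\end{proof}

The following is a smaller substitute for \cite[Example~8.3]{kks}.

\begin{exmp}\label{ex}
On $A=\mathbb Z_2^2$ define $x*y=(x_1+y_1,\,y_1)$. This operation is linear, so
$\lb A;*\rb$ is abelian. The polynomial $e(x)=x*(0,0)=(x_1,0)$ is idempotent
with a two-element range $U$, on which $e(x*y)$ is addition. By
Lemma~\ref{conv}, $U$ is a type $\atyp$ minimal set. Since $U*U=A$, condition
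(iii) holds. Every polynomial other than a projection depends only on the first
coordinates of its arguments, so (i) fails.
\end{exmp}

\section{Abelian varieties}\label{abvar}

\begin{thm}\label{var}
If a finite algebra $\m A$ generates an abelian variety and $A$ is a spread,
then $\m A$ has a Maltsev polynomial.
\end{thm}

(This is the implication (iii)\imp(i) needed for Theorem~\ref{main}(4).)

We start with the group operation of \cite[Theorem~7.1]{kks}, which the next
section also uses.

\begin{lm}\label{group}
Let $\m A$ be finite and abelian, and let $A$ be a spread. There are an abelian
group $(A,+,0)$, a surjective polynomial $T\colon A^k\to A$, and a $k$-tuple of
polynomials $\bar y\oplus\bar z$ such that
\begin{enumerate}
\item $T(\bar y\oplus\bar z)=T(\bar y)+T(\bar z)$, and
\item every congruence $\theta$ of $\m A^n$ with $\m A^n/\theta$ abelian is a
congruence of $(A,+)^n$.
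\end{enumerate}
\end{lm}

\begin{proof}
Let $U$ be a type $\atyp$ minimal set with Maltsev polynomial $m$, and let
$0\in U$. Then $x+y=m(x,0,y)$ makes $U$ an abelian group. Indeed, the term
condition lets us change the underlined argument in
\[
m(x,\underline{x},y)=m(y,\underline{x},x),\qquad
(x+y)+(0+\underline{0})=(x+0)+(y+\underline{0}),
\]
which yields commutativity and associativity. It also shows that $x+z=y+z$
implies $x+0=y+0$, and a finite cancellative monoid is a group.

Write $A=t(U_1,\dots,U_k)$ with $U_i=e_i(A)$ and $e_i^2=e_i$, and let $G$ be the
product of the groups $(U_i,+_i)$. Put
\[
T(\bar y)=t\big(e_1(y_1),\dots,e_k(y_k)\big),\qquad
(\bar y\oplus\bar z)_i=e_i(y_i)+_i e_i(z_i).
\]
Acting coordinatewise, $T$ maps $G^n$ onto $A^n$. Let $\theta$ be as in (2).
For $\bar u,\bar v,\bar w\in G^n$, the term condition in $\m A^n/\theta$ shows
that $T(\bar u\oplus\bar 0)\equiv_\theta T(\bar v\oplus\bar 0)$ implies
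$T(\bar u\oplus\bar w)\equiv_\theta T(\bar v\oplus\bar w)$. So the preimage of
$\theta$ is a congruence of the group $G^n$. The case $n=1$, $\theta=0$ makes
$A$ a quotient group of $G$ satisfying (1), and the general case gives~(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{var}]
As in \cite{kks}, we first show that polynomials are affine. By (M) and the
term condition, the diagonal of $\m A^2$ is a class of a congruence. By
Lemma~\ref{group}(2), this congruence relates $(a,b)$ to $(c,d)$ exactly when
$a-b=c-d$. So for each polynomial $f$ the difference
$f(\bar x+\bar u)-f(\bar x)$ depends only on $\bar u$. Therefore
\[
f(\bar x)=f(\bar 0)+\textstyle\sum_i r_ix_i\qquad\text{with }r_i\in\End(A,+).
\]

Call a polynomial \emph{good} if it has the form
$p(\bar x,\bar y)=q(\bar x)+T(\bar y)$ for some function~$q$. For example, $T$
is good. Every good polynomial takes the value $0$. For good $p$, let $H(p)$ be
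the set of those $r\in\End(A,+)$ for which $p+rw$ is a polynomial, where $w$ is
a new variable. Such a polynomial is again good.

\begin{clm}
If $p$ is good, then $\id$ lies in the additive group generated by $H(p)$.
\end{clm}

\noindent\emph{Proof of claim.}
Let $\m D$ be the algebra of all functions $f(\bar x,\bar y,z)$ on $A$ that are
polynomials for each fixed value of $z$. It is a subalgebra of a power of
$\m A$, and it contains the projections and all functions of $z$ alone. Let
$\theta$ be the congruence of $\m D$ generated by the pair $(0,z)$.

Choose constants with $p(\bar a,\bar b)=0$, and functions $\bar u(z)$ with
$T(\bar u(z))=z$. In $\m D$ we have
\[
p\big(\bar a,\bar b\oplus\bar u(0)\big)=0\equiv_\theta z=
p\big(\bar a,\bar b\oplus\bar u(z)\big).
\]
Since $\m D/\theta$ is abelian, we may replace $\bar a,\bar b$ by the
projections $\bar x,\bar y$. This gives $p\equiv_\theta p+z$. By Maltsev's
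lemma there is a chain $p=f_0,f_1,\dots,f_\ell=p+z$ with
\[
\{f_{i-1},f_i\}=\{g_i(0,\bar d_i),\,g_i(z,\bar d_i)\},
\]
where $g_i$ is a polynomial of $\m A$ and $\bar d_i$ is a tuple from $D$. Let
$r_i$ be the coefficient of the first variable of $g_i$. Then
$f_i-f_{i-1}=\pm r_iz$. Hence $\sum\pm r_i=\id$, and every $f_i$ agrees with $p$
at $z=0$. The latter fact shows that
\[
g_i\big(w,\bar d_i(\bar x,\bar y,0)\big)=p(\bar x,\bar y)+r_iw.
\]
The left side is a polynomial, so $r_i\in H(p)$. This proves the claim.

\medskip

Choose a good $p$ with $H(p)$ minimal. For $r\in H(p)$, setting $w=0$ shows that
$H(p+rw)\subseteq H(p)$, so these sets are equal. By induction,
$p+r_1w_1+\dots+r_sw_s$ is a polynomial for all $r_1,\dots,r_s\in H(p)$. By the
claim and finiteness, both $\id$ and $-\id$ are sums of members of $H(p)$.
Identifying variables, we find that $p+w_1-w_2+w_3$ is a polynomial. Now
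substitute constants at which $p$ vanishes.
\end{proof}

\section{Semisimple algebras}

\begin{thm}\label{semi}
If a finite algebra $\m A$ is a subdirect product of simple abelian algebras
and $A$ is a spread, then $\m A$ has a Maltsev polynomial.
\end{thm}

(This is the implication (iii)\imp(i) needed for Theorem~\ref{main}(3).)

\begin{proof}
The algebra $\m A$ is abelian, so it carries the group operation of
Lemma~\ref{group}. By (T1) and part (2) of that lemma, every maximal congruence
of a finite power of $\m A$ is a group congruence. So any product
$\m B=\m S_1\times\dots\times\m S_n$ of simple quotients of $\m A$ is a quotient
group of $A^n$, and the maximal congruences of $\m B$ are group congruences.

We show by induction on $n$ that \emph{every subalgebra $\m D$ of $\m B$ is a
subgroup}. This is clear if $D=B$, which covers the case $n=0$. Otherwise let
$M\supseteq D$ be a maximal subuniverse of the abelian algebra $\m B$. It
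contains the constant $0$, and by Lemma~\ref{ham} it is a class of a maximal
congruence~$\mu$. So $M$ is a proper subgroup whose cosets are the
$\mu$-classes. After renumbering, we may assume that $M$ does not contain
$S_1\times\{\bar 0\}$.

Let $\pi$ be the projection onto $\m S_2\times\dots\times\m S_n$. The
subuniverse $\pi^{-1}\pi(M)$ properly contains $M$, so $\pi|_M$ is surjective.
The equivalence relation
\[
\{(a,b)\in S_1^2:(a-b,\bar 0)\in M\}
\]
is the image of $\mu\cap\ker\pi$ under the first projection, so it is a
congruence of $\m S_1$. It is not $S_1^2$, so it is trivial, and $\pi|_M$ is
injective. Thus $\pi|_M$ is an isomorphism both of algebras and of groups. By
induction $\pi(D)$ is a subgroup, and hence so is $D$.

By hypothesis $\m A^{A^3}$ embeds in such a product $\m B$, as an algebra and as
a group. Therefore its subalgebra $\Pol_3(\m A)$ of ternary polynomials is a
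subgroup, and it contains $x-y+z$.
\end{proof}

\section{Summary and a remaining problem}

\begin{proof}[Proof of Theorem~\ref{main}]
Item (1) is Lemma~\ref{easy} together with Theorem~\ref{solv}. Item (2) is
Theorem~\ref{nil} together with Example~\ref{ex}. The algebras in (3) and (4)
are abelian, hence left nilpotent, so only (iii)\imp(i) remains for them. This
is given by Theorems~\ref{semi} and~\ref{var}.
\end{proof}

For solvable algebras the six conditions thus form a chain, and for left
nilpotent algebras the chain becomes
\[
\mathrm{(i)}\Longleftrightarrow\mathrm{(ii)}\Longrightarrow
\mathrm{(iii)}\Longleftrightarrow\mathrm{(iv)}\Longleftrightarrow
\mathrm{(v)}\Longleftrightarrow\mathrm{(vi)}.
\]
One might hope to shorten the proof further by establishing (vi)\imp(iii) for
all finite solvable algebras. However, even (vi)\imp(v) fails for them.

\begin{exmp}
On $A=\mathbb Z_2\times\{0,1,2\}$ define
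\[
(a,x)\circ(b,y)=(a+b,x),\qquad g(1,x)=(1,x),\qquad g(0,x)=(0,0).
\]
The kernel $\alpha$ of the first projection is a congruence with abelian
quotient. On a product of $\alpha$-classes each polynomial depends on at most
one variable, so $\alpha$ is abelian. Thus $\m A=\lb A;\circ,g\rb$ is solvable.

Write the elements of $A^n$ as $(\bar a,\bar x)$. If a value of $\circ$ or $g$
has $\bar x\in\{1,2\}^n$, then its first argument has the same $\bar x$. Hence
$d_{\m A}(n)\ge2^n$, and (v) fails. On the other hand, $(\bar a,\bar x)$ and
$(\bar 0,\bar x)$ commute under $\circ$, so by (\ref{sa}) they are identified in
any strongly abelian quotient of $\m A^n$. Taking $\bar a=\bar 1$ and applying
$g$, we see that $(\bar 1,\bar x)$ is identified with $(\bar 0,\bar 0)$. So the
quotient is trivial, and (vi) holds.
\end{exmp}

This leaves the following part of \cite[Problem~9.2]{kks}.

\begin{prb}
Do finite solvable algebras satisfy (v)\imp(iv), or (iv)\imp(iii)?
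\end{prb}

\end{document}
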